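\documentclass[12pt,a4paper]{amsart}
\usepackage{enumerate}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hR}{\widehat{R}}
\newcommand{\hA}{\widehat{A}}
\newcommand{\hD}{\widehat{D}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title[Simple modules over wGWA]{Simple modules over\\ weak generalized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple non-weight modules over every generalized Weyl algebra of rank one with a commutative noetherian base ring. This extends the theorems of Block and Bavula from Dedekind rings to rings of arbitrary dimension. We prove a corresponding result for weak generalized Weyl algebras whose defining endomorphism is unramified along its cycles. For flat endomorphisms of complex affine algebras we find necessary and sufficient dynamical conditions for all simple modules to be weight modules. These conditions hold for H\'enon maps, and we determine exactly which automorphisms of affine surfaces satisfy them. We also show that every simple module over a generalized Weyl algebra with a finitely generated commutative base ring is finite.
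\end{abstract}
\maketitle

\section{Introduction and description of the results}\label{s1}

Take a commutative unital ring $R$, a unital endomorphism $\sigma$ of $R$ and an element $t\in R$. The ring $A=A(R,\sigma,t)$ generated by $R$, $X$ and $Y$ with relations
\begin{equation}\label{eq1}
YX=t,\quad XY=\sigma(t),\quad Xr=\sigma(r)X,\quad rY=Y\sigma(r)\qquad(r\in R)
\end{equation}
is a {\em weak generalized Weyl algebra} (wGWA), see \cite{LMZ}. For bijective $\sigma$ one obtains Bavula's {\em generalized Weyl algebras} (GWAs) of rank one \cite{Ba}. Examples include the first Weyl algebra, $U(\mathfrak{sl}_2)$, noetherian down-up algebras, skew Laurent rings and the quantum generalized Heisenberg algebras of \cite{LR}.

An $A$-module which is semisimple over $R$ is called a {\em weight} module. Simple weight modules were classified in \cite{DGO} for GWAs, and in \cite{LMZ} for wGWAs with essential $\sigma$ (for instance, $\mathbb{C}$-linear endomorphisms of complex affine algebras). Much less is known about the other simple modules. Block \cite{Bl} described them for the Weyl algebra and for $\mathfrak{sl}_2$ in terms of irreducible elements of a principal ideal domain. This was extended to GWAs over Dedekind rings in \cite{Ba,BO}. For base rings of higher dimension, the closest results known to us are Rosenberg's description \cite{Ro} of the left spectrum of a GWA, whose points need not correspond to simple modules, and the primitivity criteria for skew polynomial and skew Laurent rings in \cite{Jo2,LM}.

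In this paper we remove the restriction on the dimension of $R$. Call a prime ideal $\p$ {\em periodic} if $\sigma^{-n}(\p)=\p$ for some $n>0$. To such a $\p$ we attach a skew Laurent polynomial ring $S$ over a field. Our first main result, Theorem~\ref{thmgwa}, classifies the simple non-weight modules over {\em any} GWA with commutative noetherian $R$. Each cycle of non-maximal {\em special} primes carries one family of them, and a second family if $t$ lies in a member of the cycle. A family is indexed by the similarity classes of those irreducible elements of $S$ for which an explicit chain of cyclic modules stabilizes. The stable term is the simple module. Theorem~\ref{thmmain} is the corresponding statement for endomorphisms which are unramified along their cycles.

Our second main result, Theorem~\ref{thmcrit}, tells when the lists in \cite{DGO,LMZ} already contain {\em all} simple modules. Let $R$ be a complex affine algebra and let $\sigma$ be flat. Then every simple $A$-module is a weight module if and only if each periodic irreducible subvariety $Z$ of $\Spec R$ has the following three properties:
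\begin{enumerate}[$($a$)$]
\item every dense open subset of $Z$ contains a periodic orbit of the first return map;
\item if $t$ vanishes on $Z$, then the first return map is birational on $Z$;
\item the first return map of $\Spec R$ is unramified at the generic point of $Z$.
\end{enumerate}
Conditions (b) and (c) are automatic for GWAs. They correspond to two kinds of simple modules which exist only for weak algebras.

Combining these results with known theorems on periodic points, we obtain the following.
\begin{itemize}
\item Every simple module over a GWA whose base is a finitely generated commutative ring is finite. This is an analogue of the theorems of Hall \cite{Ha} and Roseblade \cite{Rs} on group rings, where finite orbits are likewise used to exclude torsion-free simple modules.
\item For regular polynomial automorphisms of $\mathbb{C}^N$, in particular for H\'enon maps, every simple $A$-module is a weight module.
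\item For an automorphism of a complex affine surface, every simple $A$-module is a weight module if and only if the automorphism has finite order or its first dynamical degree exceeds one.
\end{itemize}

As in Block's theorem, we regard irreducible elements of $S$ as known. Two questions about non-bijective $\sigma$ are left open. We construct simple modules at ramified cycles but do not classify them. When (b) fails, the additional simple modules are only reduced to those over an explicit skew polynomial ring.

The paper has the following structure. Section~\ref{s2} contains preliminaries on periodic primes. In Section~\ref{s3} we define band modules over periodic primes and find their simple submodules. Section~\ref{s4} deals with modules on which $X$ has a kernel. The classification is proved in Section~\ref{s5} and the criterion in Section~\ref{s6}. Applications are collected in Section~\ref{s7}.

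\section{Periodic prime ideals}\label{s2}

\subsection{Setup}\label{s2.1}

Throughout, modules are left modules, $R$ is commutative noetherian, and at least one of the following holds:
\begin{enumerate}[(H1)]
\item $R$ is a finitely generated module over $\sigma(R)$;
\item $R$ is a finitely generated algebra over an uncountable field $\Bbbk$, and $\sigma$ is $\Bbbk$-linear.
\end{enumerate}
Every automorphism satisfies (H1). The relations \eqref{eq1} give
\begin{equation}\label{eq2}
A=\sum_{i,j\geq 0}Y^iRX^j .
\end{equation}
For a prime ideal $\p$ put $\phi(\p):=\sigma^{-1}(\p)$. If a vector $v$ is annihilated by $\p$, then $Yv$ is annihilated by $\phi(\p)$ and $Xv$ is annihilated by $\sigma(\p)$.

Let $\dim\p$ be the least ordinal which exceeds $\dim\q$ for all primes $\q\supsetneq\p$. This is the Krull dimension of $R/\p$ whenever the latter is finite.

\begin{lemma}\label{lemdim}
We have $\dim\phi(\p)\leq\dim\p$. In particular, $\phi$ sends maximal ideals to maximal ideals, and $\p\supset\phi^i(\p)$ implies $\p=\phi^i(\p)$.
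\end{lemma}

\begin{proof}
The map $\sigma$ embeds $R/\phi(\p)$ into $R/\p$. Under (H2), compare transcendence degrees. Under (H1) this extension is finite, so each prime strictly containing $\phi(\p)$ equals $\phi(\q)$ for some $\q\supsetneq\p$. The inequality follows by induction on $\dim\p$.
\end{proof}

\subsection{Inverting $X$}\label{s2.2}

Following \cite{Jo1}, let $\hR$ be the direct limit of $R\overset{\sigma}{\to}R\overset{\sigma}{\to}\cdots$. Then $\sigma$ induces an automorphism of $\hR$, and every element of $\hR$ has the form $\sigma^{-j}(r)$ with $r\in R$. Put $\hA:=\hR[X^{\pm1};\sigma]$. An $\hA$-module is the same as an $R$-module with an additive bijection $X$ such that $Xr=\sigma(r)X$. The element $\sigma^{-j}(r)$ acts as $X^{-j}rX^j$. Every $\hA$-module is an $A$-module via $Y\mapsto X^{-1}\sigma(t)=tX^{-1}$.

\begin{lemma}\label{lemhat}
\begin{enumerate}[$($i$)$]
\item Every simple $\hR$-module is annihilated by a maximal ideal of $R$.
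\item Let $M$ be a simple $A$-module on which $X$ is injective. Then $M$ is an $A$-submodule of a simple $\hA$-module $\hM=\bigcup_{j\geq0}X^{-j}M$. If $M$ is an $A$-submodule of some $\hA$-module $V$, this union may be formed inside $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
A simple $\hR$-module is a quotient field $F$ of $\hR$. Under (H1), $F$ is integral over the image of $R$. Under (H2), $F$ has countable dimension over $\Bbbk$ and hence is algebraic over $\Bbbk$. In both cases the image of $R$ in $F$ is a field. This proves (i).

Define $\hM$ as the direct limit of $M\overset{X}{\to}M\overset{X}{\to}\cdots$, with the action $rX^{-j}v:=X^{-j}\sigma^j(r)v$. It is an $\hA$-module. It contains $M$ as an $A$-submodule, because $XY=\sigma(t)$. Each nonzero $\hA$-submodule meets $M$, hence contains $M$, hence equals $\hM$. The last claim follows from the construction.
\end{proof}

\subsection{Cycles}\label{s2.3}

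Let $\p$ be a periodic prime with minimal period $n$. We use the following notation whenever such a $\p$ is given. The primes $\p_i:=\phi^i(\p)$ form the {\em cycle} of $\p$. By Lemma~\ref{lemdim} they have equal dimensions, so we can fix
\[
r_0\in(\p_1\cap\dots\cap\p_{n-1})\setminus\p
\]
(with $r_0=1$ if $n=1$). We say that $\sigma$ is {\em unramified at} $\p$ if $\sigma^n(\p)R_{\p}=\p R_{\p}$. This always holds for automorphisms and for \'etale endomorphisms.

Put $D:=R/\p$ and let $K$ be its field of fractions. Denote by $\tau$ the injective endomorphism of $D$ and of $K$ induced by $\sigma^n$. Let $\hD=\bigcup_j\tau^{-j}(D)$ be the direct limit of $D$ along $\tau$, and let $E$ be its field of fractions. Then $\hD$ is a quotient of $\hR$, and $\tau$ is an automorphism of $\hD$ and of $E$. If $\sigma$ is bijective, then $\hD=D$ and $E=K$. Set
\[
S:=E[\alpha^{\pm1};\tau],\qquad \alpha d=\tau(d)\alpha .
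\]
This is a principal ideal domain which is not a division ring. Its simple modules are $L_f:=S/Sf$, where $f$ is irreducible. Two irreducible elements are {\em similar} if the corresponding modules are isomorphic. After multiplying $f$ by a unit on the left and conjugating it by a power of $\alpha$, we may and will assume that
\begin{equation}\label{eq3}
f=f_0+f_1\alpha+\dots+f_r\alpha^r,\qquad f_i\in D,\quad f_0f_r\neq0 .
\end{equation}
For $e:=1+Sf$, the vectors $e,\alpha e,\dots,\alpha^{r-1}e$ form a basis of $L_f$ over $E$.

\subsection{Special primes}\label{s2.4}

For $d\in D$ write $[d]_m:=d\,\tau(d)\cdots\tau^{m-1}(d)$. A nonzero $a\in D$ is {\em special} if every nonzero $\tau$-periodic prime of $D$ contains $\tau^j(a)$ for some $j\geq0$. The prime $\p$ is {\em special} if $D$ has a special element. For automorphisms this notion comes from \cite{Jo2,LM}.

\begin{lemma}\label{lemideal}
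Let $a$ be special and let $I\neq0$ be an ideal of $D$ with $\tau(I)\subset I$. Then $[a]_m\in I$ for $m\gg0$.
\end{lemma}

\begin{proof}
The preimages $\tau^{-l}(I)$ in $D$ form an increasing chain. Let $I'=\tau^{-l}(I)$ be its stable term, so that $\tau^{-1}(I')=I'$. Let $\q_1,\dots,\q_s$ be the minimal primes over $I'$. As $\sqrt{I'}=\bigcap_i\tau^{-1}(\q_i)$, each $\q_j$ contains some $\tau^{-1}(\q_i)$, and equals it by minimality. Thus $\tau^{-1}$ permutes the $\q_i$, and they are nonzero periodic primes. Hence each of them contains $\tau^j(a)$ for infinitely many $j$. So $[a]_m$ lies in any prescribed power of $\q_1\cdots\q_s$ for $m\gg0$. Therefore $[a]_m\in I'$, which gives $[a]_{m+l}\in I$.
\end{proof}

\begin{lemma}\label{lemspecial}
Suppose there is a simple $\hD[\alpha^{\pm1};\tau]$-module $W$ which is torsion-free over $\hD$. Then $\p$ is special.
\end{lemma}

\begin{proof}
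The $S$-module $L=E\otimes_{\hD}W$ is simple. Take $0\neq w\in W$. Its annihilator in $S$ is generated by some $\sum_{i=0}^rg_i\alpha^i$ with $g_i\in\hD$ and $g_0g_r\neq0$. Choose $l$ with $a:=\tau^l(g_0g_r)\in D$. We claim that $a$ is special.

Suppose that a nonzero periodic prime $\q$ of $D$, of period $s$, contains no $\tau^j(a)$ with $j\geq0$. Then $\widehat{\q}:=\bigcup_j\tau^{-sj}(\q)$ is a prime of $\hD$ with $\tau^s(\widehat\q)=\widehat\q$ and $\widehat\q\cap D=\q$. It contains no $\tau^j(a)$ with $j\in\mathbb{Z}$. Let $O$ be obtained from $\hD$ by inverting all these elements, and put $J:=\bigcap_i\tau^i(\widehat\q)$. Then $J\neq0$, $\tau(J)=J$ and $JO\neq O$.

Since $g_0$, $g_r$ and their translates are units of $O$, the subspace
\[
\Lambda:=\bigoplus_{i=0}^{r-1}O\alpha^iw\subset L
\]
is stable under $\alpha^{\pm1}$. So $J\Lambda\cap W$ is a submodule of $W$. It contains $Jw\neq0$ but not $w$, a contradiction.
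\end{proof}

\section{Band modules over periodic primes}\label{s3}

\subsection{Construction}\label{s3.1}

Let $\p$ be a non-maximal periodic prime and let $f$ be an irreducible element of the form \eqref{eq3}. View $L_f$ as a module over $\hR[X^{\pm n}]$, with $X^n$ acting as $\alpha$. Define the {\em band module}
\[
\cN(\p,f):=\hA\otimes_{\hR[X^{\pm n}]}L_f=\bigoplus_{i=0}^{n-1}X^{-i}L_f .
\]
Every nonzero element of $X^{-i}L_f$ has annihilator $\p_i$ in $R$. In particular, $\cN(\p,f)$ contains no weight vectors. The element $X$ permutes the summands cyclically. Applying a power of $X$ and then $r_0$, we see that every nonzero $A$-submodule of $\cN(\p,f)$ meets $L_f$.

\subsection{Simple submodules of band modules}\label{s3.2}

\begin{proposition}\label{propchain}
Let $a\in D$ be special. Then every nonzero $A$-submodule $N$ of $\cN(\p,f)$ contains $[af_0]_m\,e$ for $m\gg0$.
\end{proposition}

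\begin{proof}
The space $N_0:=N\cap L_f$ is nonzero and stable under $D$ and $\alpha$. Take $0\neq w\in N_0$. The $E$-span of the vectors $\alpha^jw$, $j\geq0$, is finite dimensional and stable under the semilinear bijection $\alpha$. Hence it is stable under $\alpha^{-1}$ and equals $L_f$. Put
\[
F_j:=\sum_{i=0}^{r-1}D\alpha^{j+i}e .
\]
Express $e,\dots,\alpha^{r-1}e$ through the $\alpha^jw$. Apply a power $\alpha^l$ which moves all the coefficients into $K$, and clear denominators. This gives $0\neq b\in D$ with $bF_l\subset N_0$. Consequently
\begin{equation}\label{eq4}
\tau^j(b)F_{l+j}\subset N_0\qquad\text{for all }j\geq0 .
\end{equation}
On the other hand, $fe=0$ implies $\tau^j(f_0)F_j\subset F_{j+1}$. Therefore
\begin{equation}\label{eq5}
[f_0]_m\,e\in F_j\qquad\text{for all }0\leq j\leq m .
\end{equation}
The ideal $I:=\sum_{j\geq0}\tau^j(b)D$ is generated by $b,\tau(b),\dots,\tau^s(b)$ for some $s$. By \eqref{eq4} and \eqref{eq5} we have $I[f_0]_m\,e\subset N_0$ for $m\geq l+s$. Finally, $\tau(I)\subset I$, so $[a]_m\in I$ for $m\gg0$ by Lemma~\ref{lemideal}.
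\end{proof}

For a special element $a$, we call $f$ {\em admissible} if the descending chain
\begin{equation}\label{eqchain}
Ae\ \supset\ A[af_0]_1\,e\ \supset\ A[af_0]_2\,e\ \supset\ \cdots
\end{equation}
stabilizes. In this case we denote its stable term by $N(\p,f)$.

\begin{corollary}\label{corsocle}
The module $\cN(\p,f)$ has a simple $A$-submodule if and only if $\p$ is special and $f$ is admissible. This submodule is then unique and equals $N(\p,f)$. In particular, admissibility depends neither on $a$ nor on the choice of $f$ in its similarity class.
\end{corollary}

\begin{proof}
If \eqref{eqchain} stabilizes, then its stable term is nonzero and lies in every nonzero submodule, by Proposition~\ref{propchain}. So it is the only simple submodule.

Conversely, let $M$ be a simple $A$-submodule. By Lemma~\ref{lemhat}, $\hM$ is a simple $\hA$-submodule of $\cN(\p,f)$. The module $\hM\cap L_f$ over $\hD[\alpha^{\pm1};\tau]$ is nonzero. It is simple, since any submodule $W$ of it gives the $\hA$-submodule $\bigoplus_{i=0}^{n-1}X^{-i}W$ of $\hM$. Thus $\p$ is special by Lemma~\ref{lemspecial}. By Proposition~\ref{propchain}, all but finitely many terms of \eqref{eqchain} lie in $M$ and hence equal $M$.
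\end{proof}

\subsection{Examples}\label{s3.3}

The first example is a version of a construction from \cite{LM,BCM}.

\begin{example}\label{exadm}
{\rm
If $\sigma$ is an automorphism and $a$ is special, then $f=1-a\alpha$ is admissible. Indeed, let $N$ be a nonzero submodule of $\cN(\p,f)$ and put $I:=\{d\in D: de\in N\}$. From $\tau(d)e=a\alpha(de)$ we get $\tau(I)\subset I$. Hence $\tau(I)=I$, as $D$ is noetherian. By Proposition~\ref{propchain} we have $[a]_m\in I$ for some $m$. So $N$ contains $\alpha^m\tau^{-m}([a]_m)e=[a]_m\alpha^me=e$. Therefore $Ae$ is simple.
}
\end{example}

For the Weyl algebra every irreducible element is admissible, see \cite{Bl}. This fails in dimension two, even when there are no nonzero periodic primes.

\begin{example}\label{exnonadm}
{\rm
Let $R=\mathbb{C}[x^{\pm1},y^{\pm1}]$ and $t=1$. Let $\sigma(x)=px$ and $\sigma(y)=qy$, with $p$ and $q$ multiplicatively independent. The only periodic prime is $0$, and $a=1$ is special. Take $f=(x-1)-(y-1)\alpha$. Localize at the point $(p^{-m-1},1)$, with local ring $O$ and local coordinates $\xi=p^{m+1}x-1$, $\eta=y-1$. For $s\in\mathbb{Z}$ and $l\geq0$, the vector $\alpha^s[f_0]_l\,e$ is a unit multiple of $\xi^{\varepsilon}\eta^{-\delta}e$. Here $\varepsilon,\delta\in\{0,1\}$, with $\varepsilon=1$ exactly when $s+l>m+1$, and $\delta=1$ exactly when $s\geq1$. Thus the localization of $A[f_0]_m\,e$ contains $\eta^{-1}e$, while that of $A[f_0]_{m+1}\,e$ equals $(O+O\xi\eta^{-1})e$. So $f$ is not admissible.
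}
\end{example}

\section{Modules on which $X$ is not injective}\label{s4}

\subsection{Construction}\label{s4.1}

Let $\p$ be a periodic prime with $t\in\p$. Denote by $C$ the ring generated by $D$ and $\beta$ with relations $d\beta=\beta\tau(d)$, $d\in D$. For a $C$-module $W$ let
\[
\widetilde W:=W\oplus YW\oplus\dots\oplus Y^{n-1}W
\]
be the direct sum of $n$ formal copies of $W$. For $w\in W$ put
\begin{gather*}
r\cdot Y^iw:=Y^i\sigma^i(r)w,\qquad Y\cdot Y^iw:=Y^{i+1}w,\quad\text{where }Y^nw:=\beta w,\\
X\cdot w:=0,\qquad X\cdot Y^iw:=Y^{i-1}\sigma^i(t)w\quad(0<i<n).
\end{gather*}
As $t$ and $\sigma^n(t)$ lie in $\p$, the relations \eqref{eq1} hold, so $\widetilde W$ is an $A$-module.

Suppose that $W$ is simple and torsion-free over $D$. If a submodule of $\widetilde W$ is not contained in $\bigoplus_{i>0}Y^iW$, then multiplication by $r_0$ shows that it meets $W$, so it equals $\widetilde W$. Hence $\widetilde W$ has a unique simple quotient, which we denote by $M(\p,W)$. The map $W\to M(\p,W)$ is injective. If $\p$ is not maximal, then $M(\p,W)$ is not a weight module.

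\subsection{The kernel of $X$}\label{s4.2}

\begin{proposition}\label{propker}
Let $M$ be a simple $A$-module on which $X$ is not injective. Then $X$ is locally nilpotent on $M$. If $M$ is not a weight module, then $M\cong M(\p,W)$ for some non-maximal periodic prime $\p\ni t$ and some simple $C$-module $W$ which is torsion-free over $D$. The cycle of $\p$ is determined by $M$. Any member of this cycle which contains $t$ may be taken as $\p$, and then
\begin{equation}\label{eq6}
W\cong\{w\in M: Xw=0,\ \p w=0\}.
\end{equation}
\end{proposition}

\begin{proof}
The kernel of $X$ is an $R$-submodule annihilated by $t$. For each nonzero $v\in\ker X$, formula \eqref{eq2} gives
\begin{equation}\label{eq7}
M=\sum_{i\geq0}Y^iRv .
\end{equation}
Since $X^iY^i\in R$, we have $X^{i+1}Y^iRv=0$. So $X$ is locally nilpotent.

Choose $v$ with prime annihilator $\p$. Then $Y^iRv$ is annihilated by $\phi^i(\p)$. By \eqref{eq7}, any associated prime $\q$ of $\ker X$ contains some $\phi^i(\p)$, and so $\dim\q\leq\dim\p$. By symmetry the dimensions are equal, and hence $\q=\phi^i(\p)$. In particular, if a nonzero element of $\ker X$ is annihilated by a prime of dimension $\dim\p$, then this prime is its whole annihilator.

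Assume that $M$ is not a weight module. Then $\p$ is not maximal, by \eqref{eq7} and Lemma~\ref{lemdim}. If $\p$ were not periodic, it would contain no $\phi^i(\p)$ with $i>0$, and we would have $Rv\cap\sum_{i>0}Y^iRv=0$. Applying \eqref{eq7} to an arbitrary nonzero element of $Rv$, we would find that $Rv$ is a simple $R$-module, which is false. So $\p$ is periodic, and its cycle is determined by $M$.

Define $W$ as the right hand side of \eqref{eq6}. It is torsion-free over $D$. It is stable under $Y^n$, because $XY^nw=Y^{n-1}\sigma^n(t)w=0$ for $w\in W$. So $W$ is a $C$-module with $\beta=Y^n$. For $0\neq w\in W$ we have
\[
M=Cw+\sum_{0<i<n}Y^iCw,
\]
and the second summand is annihilated by $r_0$. Therefore $W=Cw$, and $W$ is simple. The obvious map $\widetilde W\to M$ gives $M\cong M(\p,W)$.

Finally, $\beta W\neq0$, since otherwise $W$ would be a simple torsion-free $D$-module and $D$ would be a field. So $Y^iW\neq0$ for $0<i<n$. If $t\in\p_i$, then $XY^iW=Y^{i-1}\sigma^i(t)W=0$. Hence $\p_i$ is an associated prime of $\ker X$ and could have been chosen as $\p$.
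\end{proof}

\begin{lemma}\label{lembir}
Let $\p$ be non-maximal and let $W$ be a simple $C$-module which is torsion-free over $D$. If $\tau(K)=K$, then $\beta$ is bijective on $W$ and $\p$ is special.
\end{lemma}

\begin{proof}
As above, $\beta W\neq0$. It is a submodule, so $\beta W=W$. Let $\beta w=0$ and $d\in D$. Write $d=\tau(c)/\tau(b)$ with $b,c\in D$ and $b\neq0$. Then $b\beta dw=\beta\tau(c)w=c\beta w=0$, so $\beta dw=0$. Thus $\ker\beta$ is a proper submodule, and hence is zero. With $\alpha:=\beta^{-1}$, the module $W$ becomes a simple $\hD[\alpha^{\pm1};\tau]$-module which is torsion-free over $\hD$. Now apply Lemma~\ref{lemspecial}.
\end{proof}

\section{Classification of simple modules}\label{s5}

\subsection{The main theorem}\label{s5.1}

Choose one prime in each cycle of non-maximal periodic primes. Whenever some member of the cycle contains $t$, choose such a member. Denote the set of chosen primes by $\mathcal P$.

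\begin{theorem}\label{thmmain}
Assume that $\sigma$ is unramified at all periodic primes. The following is a complete and irredundant list of the simple $A$-modules which are not weight modules:
\begin{enumerate}[$($i$)$]
\item $N(\p,f)$, where $\p\in\mathcal P$ is special and $f$ is admissible, taken up to similarity;
\item $M(\p,W)$, where $t\in\p\in\mathcal P$ and $W$ is a simple $C$-module which is torsion-free over $D$, taken up to isomorphism.
\end{enumerate}
The element $X$ is injective on the modules in {\rm(i)} and locally nilpotent on those in {\rm(ii)}.
\end{theorem}

The main step in the proof is the following lemma.

\begin{lemma}\label{lemembed}
Under the assumption of Theorem~\ref{thmmain}, let $V$ be a simple $\hA$-module which is not a weight module. Then $V$ embeds into some $\cN(\p,f)$ with $\p\in\mathcal P$.
\end{lemma}

\begin{proof}
{\bf Step 1.} For every nonzero $u\in V$ we have
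\begin{equation}\label{eq8}
\hR u\cap\sum_{j>0}X^{-j}\hR u\neq0 .
\end{equation}
Indeed, otherwise $V=\bigoplus_{j\in\mathbb{Z}}X^j\hR u$. Any $\hR$-submodule $U\subset\hR u$ gives the $\hA$-submodule $\bigoplus_jX^jU$. So $\hR u$ is simple over $\hR$, and then so is each $X^j\hR u$. By Lemma~\ref{lemhat}(i), $V$ would be a weight module.

{\bf Step 2.} Let $\p$ be an associated prime of the $R$-module $V$ of least dimension. If $u$ has annihilator $\p$, then $X^{-j}u$ has annihilator $\phi^j(\p)$. By Lemma~\ref{lemdim}, all $\phi^j(\p)$ are associated primes of the same least dimension. Put
\[
V_j:=\{u\in V:\phi^j(\p)u=0\}.
\]
This is an $\hR$-submodule, and $X^{-1}V_j\subset V_{j+1}$. By minimality of the dimension, every nonzero element of $V_j$ has annihilator exactly $\phi^j(\p)$. Distinct primes of the same dimension are incomparable, so the sum of the distinct $V_j$ is direct. Now \eqref{eq8} for $u\in V_0$ shows that $\p$ is periodic, of some period $n$. We are free to replace $\p$ by any member of its cycle.

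{\bf Step 3.} We claim that $X^nV_0=V_0$. The $\hR$-module $X^nV_0$ contains $V_0$ and is annihilated by $\sigma^n(\p)$. If it is larger than $V_0$, there are $w\in X^nV_0$ and $r\in\p$ with $u:=rw\neq0$. Since $\sigma$ is unramified at $\p$, there is $b\notin\p$ with $b\p\subset\sigma^n(\p)R$. Then $bu=0$.

By \eqref{eq8} we can write $0\neq u_0=\sum_{j>0}u_j$ with $u_j\in X^{-j}\hR u$ for all $j\geq0$. We have $X^{-n}u_j\in V_j$, so directness gives $u_0=\sum_{j>0}u_{nj}$. All terms of the last sum lie in $V_0$. Hence $u_0$ has annihilator $\p$, which contradicts $bu_0=0$.

{\bf Step 4.} By Step 3, we have $V=\bigoplus_{i=0}^{n-1}X^{-i}V_0$, and $V_0$ is a simple module over $\hR[X^{\pm n}]$. As $V$ is not a weight module, $\p$ is not maximal, and we may assume $\p\in\mathcal P$. The element $\sigma^{-nj}(r)=X^{-nj}rX^{nj}$ acts on $V_0$ as zero if $r\in\p$, and injectively otherwise. So $V_0$ is a torsion-free $\hD$-module. Therefore $E\otimes_{\hD}V_0$ is a simple $S$-module containing $V_0$. It is isomorphic to some $L_f$, and $V$ embeds into $\cN(\p,f)$.
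\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}.]
All listed modules are simple and non-weight by Sections~\ref{s3} and \ref{s4}. Let $M$ be a simple non-weight module. If $X$ is not injective on $M$, then by Proposition~\ref{propker} it occurs exactly once in (ii).

If $X$ is injective, then $\hM$ is not a weight module either. By Lemma~\ref{lemembed}, $M$ embeds into some $\cN(\p,f)$ with $\p\in\mathcal P$. By Corollary~\ref{corsocle}, $\p$ is special, $f$ is admissible and $M\cong N(\p,f)$. The associated primes of $M$ determine the cycle of $\p$, and
\[
L_f\cong E\otimes_{\hD}\{u\in\hM:\p u=0\}
\]
determines the similarity class of $f$.
\end{proof}

\subsection{Generalized Weyl algebras}\label{s5.2}

If $\sigma$ is an automorphism, then interchanging $X$ and $Y$ identifies $A$ with $A':=A(R,\sigma^{-1},\sigma(t))$. The algebras $A$ and $A'$ have the same cycles and the same special primes. Write $N'(\p,f)$ for the modules of Subsection~\ref{s3.2} constructed for $A'$.

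\begin{theorem}\label{thmgwa}
Let $R$ be any commutative noetherian ring, $\sigma$ an automorphism of $R$ and $t\in R$. The following is a complete and irredundant list of the simple $A$-modules which are not weight modules:
\begin{enumerate}[$($i$)$]
\item $N(\p,f)$, where $\p\in\mathcal P$ is special and $f$ is admissible for $A$;
\item $N'(\p,f)$, where $\p\in\mathcal P$ is special, $t\in\p$, and $f$ is admissible for $A'$.
\end{enumerate}
In both cases $f$ is taken up to similarity. The list is empty if and only if $R$ has no non-maximal special prime.
\end{theorem}

\begin{proof}
Theorem~\ref{thmmain} applies to both $A$ and $A'$. By Lemma~\ref{lembir}, $Y$ is not locally nilpotent on $M(\p,W)$. Hence it is injective there, by Proposition~\ref{propker} for $A'$. So the modules $M(\p,W)$ are precisely those $N'(\p,f)$ on which $X$ is not injective.

On the band module containing $N'(\p,f)$ we have $X=Y^{-1}t$. The summands of this band module are torsion-free over the rings $R/\p_i$, and $N'(\p,f)$ meets each of them. Thus $X$ has a kernel on $N'(\p,f)$ exactly when $t$ lies in some $\p_i$. By the choice of $\mathcal P$, this means $t\in\p$. The last claim follows from Example~\ref{exadm}.
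\end{proof}

\section{When all simple modules are weight modules}\label{s6}

\subsection{The criterion}\label{s6.1}

In this section $R$ is a finitely generated algebra over an algebraically closed field $\Bbbk$, and $\sigma$ is $\Bbbk$-linear. We keep assuming (H1) or (H2). Consider the following conditions on a periodic prime $\p$ of period $n$:
\begin{enumerate}[$($a$)$]
\item for each $a\in R\setminus\p$ there is a periodic maximal ideal $\m\supset\p$ such that $\sigma^{nj}(a)\notin\m$ for all $j\geq0$;
\item $t\notin\p$ or $\tau(K)=K$;
\item $\sigma$ is unramified at $\p$.
\end{enumerate}
Condition (a) says that every dense open subset of $\Spec R/\p$ contains the whole $\phi^n$-orbit of some periodic closed point.

\begin{theorem}\label{thmcrit}
If all periodic primes satisfy {\rm(a)}, {\rm(b)} and {\rm(c)}, then every simple $A$-module is a weight module. Conversely, if every simple $A$-module is a weight module, then all periodic primes satisfy {\rm(a)} and {\rm(b)}. If $\sigma$ is flat, they also satisfy {\rm(c)}.
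\end{theorem}

\subsection{Preliminary observations}\label{s6.2}

For a vector $v$ in a weight module, let $\Sigma(v)$ be the finite set of weights of its nonzero components. Subsection~\ref{s2.1} gives
\begin{equation}\label{eq9}
\phi(\Sigma(Xv))\subset\Sigma(v),\qquad \Sigma(Yv)\subset\phi(\Sigma(v)).
\end{equation}

\begin{lemma}\label{lemtest}
Assume that every simple $A$-module is a weight module. Let $\p$ be periodic of period $n$, let $a\in R$, and let $v$ be a vector in an arbitrary $A$-module.
\begin{enumerate}[$($i$)$]
\item If $v\neq0$, $\p v=0$ and $v=aX^nv$, then there is a periodic maximal ideal $\m\supset\p$ with $\sigma^{nj}(a)\notin\m$ for all $j\geq0$.
\item If $Y^nv=0$ and $v=Y^nav$, then $v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $v\neq0$, then the cyclic module $Av$ has a simple quotient, in which the image of $v$ is nonzero. So we may assume that $v$ lies in a weight module. Put $\Sigma:=\Sigma(v)$.

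In case (i), each $\m\in\Sigma$ contains $\p$. The equation $v=aX^nv$ and \eqref{eq9} give $a\notin\m$ and $\phi^n(\m)\in\Sigma$. As $\Sigma$ is finite and nonempty, it contains a periodic orbit of $\phi^n$. Any member of this orbit is as required.

In case (ii), \eqref{eq9} gives $\Sigma\subset\phi^n(\Sigma)$, so $\phi^n$ permutes $\Sigma$. Therefore $Y^n$ sends distinct components of $v$ to distinct weight spaces, and $Y^nv=0$ implies that $Y^n$ kills each component. Since $a$ acts on each component by a scalar from $\Bbbk$, we get $v=Y^nav=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmcrit}}\label{s6.3}

Assume (a), (b) and (c). By (c), Theorem~\ref{thmmain} applies. By (a), no non-maximal prime is special, so its first family is empty. By (b) and Lemma~\ref{lembir}, its second family is empty too.

Now assume that every simple module is a weight module, and let $\p$ be periodic.

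{\bf Condition (a).} This is trivial for maximal $\p$. For non-maximal $\p$ and $a\notin\p$, apply Lemma~\ref{lemtest}(i) to the vector $e\in\cN(\p,1-a\alpha)$.

{\bf Condition (b).} Suppose that $t\in\p$ and $\tau(K)\neq K$. Choose $a\in D\setminus\tau(K)$ and a $\tau(K)$-linear map $\lambda:K\to\tau(K)$ with $\lambda(1)=0$ and $\lambda(a)=1$. Then $W:=K$ is a $C$-module with $\beta:=\tau^{-1}\circ\lambda$. The vector $v=1\in\widetilde W$ satisfies $Y^nv=0$ and $Y^nav=v$. This contradicts Lemma~\ref{lemtest}(ii).

{\bf Condition (c).} Suppose that $\sigma$ is flat and ramified at $\p$. Then $\sigma^n$ induces a flat local endomorphism $\rho$ of $O:=R_{\p}$. Put $O_j:=O/\rho^j(\p)O$. The dimension formula for flat local homomorphisms shows that $O_1$ is artinian, and by assumption it is not a field. So some $a\in\p$ represents a nonzero element of the socle of $O_1$.

Multiplication by $a$ is then an injective map $O_0\to O_1$. By flat base change along $\rho^j$, multiplication by $\rho^j(a)$ is an injective map $O_j\to O_{j+1}$. Let $H$ be the direct limit of these maps.

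The maps $O_j\to O_{j+1}$ induced by $\rho$ itself are injective by faithful flatness, and they commute with the transition maps. So they define an injective map $\alpha:H\to H$ with $\alpha r=\sigma^n(r)\alpha$. The nonzero vector $v=1\in O_0$ satisfies $\p v=0$ and $a\alpha v=v$.

Taking the direct limit along $\alpha$, we embed $H$ into a module over $\hR[X^{\pm n}]$ with $X^n=\alpha$. Inducing up, we embed it into an $\hA$-module. Now Lemma~\ref{lemtest}(i) produces $\m\supset\p$ with $a\notin\m$. This contradicts $a\in\p$ and completes the proof.\qed

\begin{example}\label{exweak}
{\rm
Let $R=\mathbb{C}[h]$ and $\sigma(h)=h^2$. For $t=0$, condition (b) fails at the prime $0$. The corresponding phenomenon is visible on $\mathbb{C}[h]$, with $X=0$, $Yh^{2m}=0$ and $Yh^{2m+1}=h^m$. This module is simple: for a nonconstant polynomial $g$, one of $Yg$ and $Yhg$ is nonzero and has smaller degree.

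Condition (c) fails at the prime $(h)$. For $t=1$, take the span of all $h^s$ with $s\in\mathbb{Z}[\frac12]$, modulo the span of those with $s\geq0$, and put $Xh^s=h^{2s}$. This is a simple module on which $h$ is nonzero and locally nilpotent.

These two modules resemble the Cartier modules \cite{BB} and the $F$-modules \cite{Ly} of characteristic $p$. Related one-variable constructions occur in work on one-sided primitivity \cite{Be,Ir}.
}
\end{example}

\section{Applications}\label{s7}

\subsection{Finitely generated rings}\label{s7.1}

We use the following theorem of Hrushovski, see \cite[Theorem~0.1]{Va}. Let $U$ be an irreducible variety over $\overline{\mathbb{F}}_p$, defined over $\mathbb{F}_q$. Then an irreducible correspondence on $U$ with both projections dominant meets the graph of every sufficiently high power of the Frobenius map $\mathrm{Fr}_q$. It has the following well-known consequence.

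\begin{lemma}\label{lemhr}
Let $g$ be a dominant endomorphism of an irreducible variety $Z$ over $\overline{\mathbb{F}}_p$. Then every dense open $U\subset Z$ contains a periodic orbit of $g$.
\end{lemma}

\begin{proof}
Choose $\mathbb{F}_q$ over which everything is defined. Applying the theorem to the graph of $g$ on $U\cap g^{-1}(U)$, we find $x\in U$ with $g(x)=\mathrm{Fr}_q^m(x)$. Then $g^j(x)=\mathrm{Fr}_q^{mj}(x)\in U$ for all $j$, and this sequence is periodic.
\end{proof}

\begin{theorem}\label{thmfinite}
Let $R$ be a finitely generated commutative ring and let $\sigma$ be an automorphism of $R$. Then every simple $A$-module is finite. Similarly, for an algebra automorphism of a finitely generated commutative $\overline{\mathbb{F}}_p$-algebra, every simple $A$-module is finite dimensional.
\end{theorem}

\begin{proof}
Let $\p$ be a non-maximal periodic prime and $0\neq a\in D$. We show that $a$ is not special.

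Suppose that $D$ has characteristic zero. Then infinitely many prime numbers $\ell$ are not invertible in $D$. The minimal primes over $\ell D$ have height one and are permuted by $\tau$. A special element would lie in one of them for each such $\ell$. But $a$ lies in only finitely many primes of height one.

Suppose that $D$ is finitely generated over $\mathbb{F}_p$. Choose an irreducible component $Z$ of $\Spec(D\otimes\overline{\mathbb{F}}_p)$, preserved by some $\tau^s$. Apply Lemma~\ref{lemhr} to the subset of $Z$ where $[a]_s\neq0$. The image in $\Spec D$ of the resulting point is a nonzero periodic prime containing no $\tau^j(a)$. For $\overline{\mathbb{F}}_p$-algebras argue in the same way, with $Z=\Spec D$.

By Theorem~\ref{thmgwa}, every simple module is a weight module. In both situations all maximal ideals have finite orbits. By \cite{DGO}, a simple weight module supported on a finite orbit has finite length over $R$. The residue fields are finite, respectively equal to $\overline{\mathbb{F}}_p$, and the theorem follows.
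\end{proof}

\subsection{Regular polynomial maps}\label{s7.2}

Let $R=\mathbb{C}[x_1,\dots,x_N]$ and let $\phi$ be a polynomial map of degree $d>1$. Denote by $I(\phi)\subset\mathbb{P}^{N-1}$ the common zero set of the degree $d$ parts of its components. One calls $\phi$ a {\em regular endomorphism} if $I(\phi)=\emptyset$. One calls $\phi$ a {\em regular automorphism} if it is invertible and $I(\phi)\cap I(\phi^{-1})=\emptyset$. Compositions of H\'enon maps $(x,y)\mapsto(y,P(y)-cx)$, with $\deg P>1$ and $c\neq0$, are regular automorphisms.

The proof of the next lemma is Fakhruddin's lifting argument \cite{Fa}.

\begin{lemma}\label{lemregular}
If $\phi$ is a regular endomorphism or a regular automorphism, then all periodic primes satisfy {\rm(a)}.
\end{lemma}

\begin{proof}
First we check that, over any algebraically closed field, a regular map has no curve of fixed points of an iterate. Otherwise the generic point $x$ of such a curve has a finite orbit. The function field of the curve has an absolute value, trivial on constants, with $\|x\|>1$. Let $y$ be a point of maximal norm in the orbit of $x$. The reduction of $y$ in $\mathbb{P}^{N-1}$ lies outside $I(\phi)$ or, for an automorphism, outside $I(\phi^{-1})$. Then $\phi(y)$ or $\phi^{-1}(y)$ has larger norm than $y$, a contradiction.

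Let $Z$ be a periodic subvariety of period $n$ and dimension $s$. Put $g:=\phi^n|_Z$, and let $U\subset Z$ be dense and open. We may assume that $U$ is smooth. Spread everything out over a finitely generated regular subring $\Lambda\subset\mathbb{C}$. After localizing $\Lambda$, we may assume that $U$ is smooth over $\Lambda$, that the fibres of $Z$ are geometrically irreducible, that $g$ is dominant on them, and that $\phi$ is regular on all fibres.

By Lemma~\ref{lemhr}, a closed fibre contains a point $x$ with $g^m(x)=x$ whose orbit lies in $U$. Let $F$ be the fixed scheme of $g^m$ in the open set $\bigcap_{j=0}^mg^{-j}(U)$. It is locally defined by $s$ equations, so a component of $F$ through $x$ has dimension at least $\dim\Lambda$. By the first paragraph, $F$ is quasi-finite over $\Lambda$. Hence this component dominates $\Spec\Lambda$, and $F$ has a point over $\mathbb{C}$. Its orbit lies in $U$.
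\end{proof}

\begin{theorem}\label{thmregular}
\begin{enumerate}[$($i$)$]
\item If $\phi$ is a regular automorphism, then every simple $A$-module is a weight module, for any $t$.
\item Let $\phi$ be a regular endomorphism. Then every simple $A$-module is a weight module if and only if no periodic point of $\phi$ is critical and $t$ does not vanish identically on any periodic subvariety of positive dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
Claim (i) follows from Theorem~\ref{thmcrit} and Lemma~\ref{lemregular}.

A regular endomorphism is finite and flat, and it extends to an endomorphism of $\mathbb{P}^N$. On a periodic subvariety of dimension $s$ and period $n$, the map $\phi^n$ has degree $d^{ns}$. So (b) is the stated condition on $t$. For closed points, (c) says that the cycle has no critical points. If (c) fails for an arbitrary $\p$, then the Jacobian of $\phi^n$ vanishes on $\Spec R/\p$, which contains a periodic point by Lemma~\ref{lemregular}. Claim (ii) now follows from Theorem~\ref{thmcrit}.
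\end{proof}

In case (i), all simple modules over $R[X;\sigma]=A(R,\sigma,0)/(Y)$ are finite dimensional. Indeed, a weight vector $v$ either satisfies $Xv=0$ or lies in $R[X;\sigma]Xv$, and in the latter case its weight is periodic. So $R[X;\sigma]$ is not primitive. For H\'enon maps this answers a question in \cite[Section~7]{BCM}; that answer can also be deduced from \cite[Proposition~7.5]{BCM} and \cite[Theorem~7.1]{Xi}.

\subsection{Automorphisms of surfaces}\label{s7.3}

Let $\lambda_1(\phi)$ denote the first dynamical degree, that is, the exponential growth rate of the degrees of the iterates of $\phi$. We use three results about complex surfaces.
\begin{itemize}
\item If $\phi$ is birational and $\lambda_1(\phi)>1$, then every dense open set contains a periodic orbit. This is a special case of \cite[Theorem~7.1]{Xi}.
\item An automorphism of a normal affine surface with $\lambda_1>1$ has no invariant curve \cite{Ab}.
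\item If $\phi$ is birational and $\lambda_1(\phi)=1$, then on a suitable smooth projective model $Z$ some power of $\phi$ lies in $\mathrm{Aut}^0(Z)$ or preserves a fibration over a curve \cite[Theorem~0.2]{DF}.
\end{itemize}

\begin{theorem}\label{thmsurf}
Let $R$ be a two-dimensional affine domain over $\mathbb{C}$ and let $\sigma$ be an algebra automorphism of $R$. Then every simple $A$-module is a weight module if and only if $\sigma$ has finite order or $\lambda_1(\phi)>1$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thmcrit}, we have to decide when (a) holds for all periodic primes. It holds if $\sigma$ has finite order. If $\lambda_1(\phi)>1$, then it holds for $\p=0$ by the first result. There are no periodic curves by the second result, applied to the powers of $\phi$ on the normalization.

Let $\sigma$ have infinite order and $\lambda_1(\phi)=1$. We look for a periodic subvariety with a dense open subset containing no periodic orbit. For this we may replace $\phi$ by a power. Let $Z$ be as in the third result, and let $V$ be a dense open set common to $Z$ and $\Spec R$.

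{\bf Case 1.} Assume $\phi\in\mathrm{Aut}^0(Z)$. We may assume that the closure $G$ of $\langle\phi\rangle$ is connected. Then each power of $\phi$ generates a dense subgroup of $G$. Choose $x\in V$ which is not fixed by $G$. The orbit $Gx$ contains no periodic points, so (a) fails for the closure of $Gx\cap V$.

{\bf Case 2.} Assume that $\phi$ preserves a fibration and acts on its base with infinite order. The base has finitely many periodic points. Removing the corresponding fibres from $V$, we see that (a) fails for $\p=0$.

{\bf Case 3.} Assume that $\phi$ preserves a fibration and acts trivially on its base. As $\mathbb{C}$ is uncountable, there is a non-periodic point whose orbit lies in $V$. The closure of this orbit is a union of periodic curves, on which the first return map has infinite order. Such a curve has finitely many periodic points, so (a) fails for it.
\end{proof}

Whether periodic subvarieties with dense union can all be forced to pass through one hypersurface is a question raised in \cite{BG}, and answered there for semiabelian varieties. We do not know the answer in general. By Theorem~\ref{thmgwa}, it bears directly on the existence of non-weight simple modules.

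\subsection{Quantum generalized Heisenberg algebras}\label{s7.4}

Take $R=\mathbb{C}[h,t]$ with $\sigma(h)=F(h)$ and $\sigma(t)=qt+G(h)$. Then $A$ is the algebra $\mathcal{H}_q(F,G)$ of \cite{LR}, where its finite dimensional simple modules are classified for $q\neq0$. If $\chi$ is a periodic point of $F$, then $(h-\chi)$ is a periodic prime. In this case $D=\mathbb{C}[t]$ and $\tau$ is an affine substitution.

\begin{corollary}\label{corqgha}
Assume that $q\neq0$, $\deg F\geq2$, $\deg G\geq1$, and that no periodic point of $F$ is critical. Then the simple non-weight $\mathcal{H}_q(F,G)$-modules are exactly the modules $N((h-\chi),f)$, where $\chi$ represents a cycle of $F$ for which $\tau$ has infinite order, and $f$ is admissible.
\end{corollary}

\begin{proof}
The Jacobian of $\phi$ is $qF'(h)$, so $\sigma$ is unramified at all periodic primes. Modulo $t$, the element $\sigma^m(t)$ is a sum of $m$ nonzero polynomials in $h$ of distinct degrees. So $(t)$ is not periodic, and the second family in Theorem~\ref{thmmain} is empty.

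By Lemma~\ref{lemregular}, $F$ has infinitely many cycles. So there are infinitely many cycles of lines $h=\chi$, and the prime $0$ is not special. Consider a periodic curve which dominates the $h$-line. Over all but finitely many cycles of $F$, its points form a nonempty finite set which is invariant under the first return map. Hence it has infinitely many periodic orbits and is not special.

The remaining non-maximal periodic primes are the ideals $(h-\chi)$. If $\tau$ has finite order, then such an ideal is not special. If $\tau$ has infinite order, then it has at most one periodic point on the line, so the ideal is special. It remains to apply Theorem~\ref{thmmain}.
\end{proof}

\end{document}
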